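\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[Analyticity for the Landau--Coulomb equation]{Analyticity in time and velocity for the spatially homogeneous Landau equation with Coulomb potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the smoothing effect of the spatially homogeneous Landau equation with soft potentials, Coulomb included, for large data and without exponential decay. We prove that a solution with finite mass, energy and entropy is real analytic in the velocity wherever it is locally bounded. For Coulomb and very soft potentials, a polynomially weighted $L^2$ bound makes it analytic in time and velocity jointly, and backward uniqueness follows.
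\end{abstract}

\maketitle

\section{Introduction}

We consider the spatially homogeneous Landau equation
\begin{equation}\label{landau}
\p_t f=\nabla_v\cdot\int_{\R^3}a(v-w)\big[f(w)\nabla f(v)-f(v)\nabla f(w)\big]\,dw
\end{equation}
for a velocity distribution $f(t,v)\ge0$, $v\in\R^3$, where
\[
a(z)=|z|^{\gamma+2}\Big(I-\frac{z\otimes z}{|z|^2}\Big).
\]
Throughout, $-3\le\gamma<0$. These potentials are called soft, and we call them very soft when $\gamma\le-2$. The value $\gamma=-3$ is the Coulomb potential, which is the case that describes a plasma. Put $b_i=\sum_j\p_ja_{ij}=-2|z|^\gamma z_i$, $\bar a=a*f$ and $\bar b=b*f$. Then \eqref{landau} takes the form
\begin{equation}\label{div}
\p_tf=\nabla\cdot(\bar a\nabla f-\bar bf)=\sum_{i,j}\p_i\p_j(\bar a_{ij}f)-2\nabla\cdot(\bar bf),
\end{equation}
a parabolic equation whose coefficients depend nonlocally on the unknown.

For $0\le\gamma\le1$ the smoothing effect is well understood. Desvillettes--Villani \cite{DV} proved smoothing in the Schwartz class for $\gamma>0$, and Morimoto--Xu \cite{MX} proved ultra-analyticity for $\gamma=0$. Chen--Li--Xu \cite{CLX} showed for $0\le\gamma\le1$ that $e^{c|D_v|}f(t)\in L^2$ when $t>0$, so that the solution is analytic in a strip. For the Coulomb potential, global weak solutions go back to Villani \cite{Vi}, see also \cite{De}, and blow-up was ruled out by Guillen--Silvestre \cite{GS}. Global solutions that are smooth for $t>0$ have since been constructed from rough data \cite{DGGL,GGL,HJL,Ji}. Recently L.~Xu \cite{Xu} bounded smooth solutions in $L^\infty$ in terms of the mass, energy and entropy alone.

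It is natural to ask whether the Coulomb equation also has an analytic smoothing effect. The result for hard potentials cannot carry over as it stands, because the least eigenvalue of $\bar a$ may decay like $|v|^\gamma$. Indeed, He--Ji--Luo \cite{HJL} showed that a solution with a polynomial tail is $C^\infty$ but need not belong to $H^\infty(\R^3)$. The strongest positive result we know is that of Cao--Xu--Xu \cite{CXX}. For $-3<\gamma<0$ and small perturbations of a Maxwellian with exponential decay, they obtain analyticity in time and Gelfand--Shilov smoothing in velocity; see \cite{XX} for time analyticity near equilibrium when $\gamma>0$. To our knowledge, analyticity in velocity has not been proved for the Coulomb potential, nor analyticity in either variable for large data with $\gamma<0$. This is the problem treated here.

We now fix some notation. We write $\jv=(1+|v|^2)^{1/2}$ and $t_*=\min\{t,1\}$, and $B_r$ is the ball of radius $r$ centered at the origin. The symbol $\p^\alpha$ denotes derivatives in $v$. As in \cite{CLX}, $\beta-k$ stands for a multi-index of length $|\beta|-k$ that is $\le\beta$; it is chosen once and for all for each $\beta$ and $k$. All the functions $f\ge0$ that we consider on $(0,T)\times\R^3$, $T\le\infty$, satisfy the physical bounds
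\begin{equation}\label{phys}
\int f\,dv=M_0>0,\qquad \frac12\int f|v|^2dv\le E_0,\qquad\int f\log f\,dv\le H_0
\end{equation}
for almost every $t$. We call $f$ a \emph{locally bounded solution} in an open set $\cO\subset(0,T)\times\R^3$ if it is locally bounded in $\cO$ and the last form of \eqref{div} holds in $\mathcal D'(\cO)$. Outside $\cO$ nothing is required but \eqref{phys}. Such a solution has a continuous representative in $\cO$ by Lemma \ref{smooth}, and we always use it.

Our first main result concerns the velocity variable.

\begin{thm}\label{thmv}
{\rm(i)} Let $-3\le\gamma<0$ and let $f$ be a locally bounded solution in $\cO$. For every compact set $\mathcal K\subset\cO$ there is a constant $C$ such that
\[
\sup_{\mathcal K}|\p^\alpha f|\le C^{|\alpha|+1}|\alpha|!\qquad\text{for all }\alpha.
\]
In particular, $f$ is real analytic in $v$ throughout $\cO$.

{\rm(ii)} Let $-3\le\gamma\le-2$ and $\cO=(0,T)\times\R^3$, and suppose that $f\le N\jv^{-q}$ for some $q\ge3$. Then
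\begin{equation}\label{radius}
|\p^\alpha f(t,v)|\le C^{|\alpha|+1}|\alpha|!\,\jv^{\frac32-q}\Big(\frac{\jv^{|\gamma|}}{t_*}\Big)^{|\alpha|/2},
\end{equation}
where $C$ depends only on $\gamma,q,N,M_0,E_0,H_0$.
\end{thm}

Thus in case (ii) the radius of analyticity at $v$ is at least $c\sqrt{t_*}\jv^{\gamma/2}$. The second main result concerns the time variable.

\begin{thm}\label{thmt}
Let $-3\le\gamma\le-2$ and let $f$ be a locally bounded solution in $(0,T)\times\R^3$. Suppose that, for some $\ell>7/2$,
\begin{equation}\label{weight}
\sup_{0<t<T}\norm{\jv^\ell f(t)}_{L^2}\le N.
\end{equation}
Then $f$ is real analytic in $(t,v)\in(0,T)\times\R^3$, and
\begin{equation}\label{time}
\norm{\jv^\ell\p_t^jf(t)}_{L^2}\le C^{j+1}j!\,t_*^{-j}\qquad\text{for all }j\ge0,
\end{equation}
where $C$ depends only on $\gamma,\ell,N,M_0,E_0,H_0$.
\end{thm}

\begin{cor}\label{unique}
Let $f$ and $g$ satisfy the hypotheses of Theorem \ref{thmt}. If at a single time $t_1\in(0,T)$ they agree on a set of velocities of positive measure, then $f=g$ on $(0,T)\times\R^3$. In particular backward uniqueness holds, and a non-stationary solution never coincides with a Maxwellian on a set of velocities of positive measure.
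\end{cor}

The exponent $|\gamma|/2$ in \eqref{radius} cannot be lowered. For the Coulomb potential this loss of weight is the phenomenon found in \cite{HJL}; we include a short direct proof.

\begin{prop}\label{sharp}
Let $f$ be as in Theorem \ref{thmv}{\rm(ii)} with $q>5$, and suppose that, in $\mathcal D'(\R^3)$ as $t\to0$,
\[
f(t)\to f_0=\jv^{-q}\big(2+\cos\jv^{1+|\gamma|/2}\big).
\]
There is $t_1>0$ such that for $0<t<t_1$, $0\le\kappa<|\gamma|/2$ and $\nu\in\R$, at least one of the functions $\jv^{-\nu-\kappa|\alpha|}\p^\alpha f(t,v)$ is unbounded in $v$.
\end{prop}

\begin{rmk}
The global solutions of \cite{GS} satisfy the hypotheses of both theorems on bounded time intervals. Condition \eqref{weight} holds if $f\le C\jv^{-q}$ with $q>5$, which for power tails is exactly the condition of finite energy. It also holds if $f$ is bounded and has a bounded moment of order greater than $7$. In the Coulomb case moments propagate \cite{CDH}. So Theorem \ref{thmt} applies, on compact subintervals of $(0,\infty)$, to every weak solution that is bounded for positive times and has such a moment initially. Solutions as in Proposition \ref{sharp} exist for a short time when $q$ is large \cite{HST}.
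\end{rmk}

\begin{rmk}
Theorem \ref{thmv}(i) needs no decay beyond \eqref{phys}. We do not know whether the same is true of analyticity in time, and we do not treat time analyticity for $-2<\gamma<0$.
\end{rmk}

The key idea comes from \cite{CLX}. There the kernel $a$ is split by a cut-off function adapted to the order of differentiation. Near the origin the derivatives are put on $f$, and away from it on the kernel. One cut at distance $1$ suffices for the global norms of \cite{CLX}, but it is incompatible with the localized norms that soft potentials force on us. We therefore cut at a dyadic sequence of distances. The piece at distance $k\delta$ absorbs $k$ derivatives, and this pays for the variation of the localizing weight over that distance. Nested localizations of a related kind were used for a pseudo-relativistic operator in \cite{DFSS}. The weights $\omega^{|\alpha|}$ are K.~Kato's \cite{Ka}, and rescaling at large velocities is used in \cite{CSS}. For the time variable we combine Angenent's dilation argument \cite{An} with an anisotropic norm like that of Guo \cite{Guo}.

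The paper is organized as follows. Section \ref{sec2} derives the main results from Lemmas \ref{crucial} and \ref{bilinear}. These two lemmas are proved in Sections \ref{sec3} and \ref{sec4}.

\section{Proof of the main results}\label{sec2}

For $\xi\in\R^3$ put
\[
|\xi|_v^2=\jv^\gamma\big(|\xi|^2+|v\times\xi|^2\big),
\]
so that $\jv^{\gamma/2}|\xi|\le|\xi|_v\le\jv^{1+\gamma/2}|\xi|$. We start with a well-known ellipticity bound, cf.\ \cite{DV,CSS}.

\begin{lem}\label{ell}
There is $K>0$, depending only on $\gamma,M_0,E_0,H_0$, such that $\bar a(t,v)\xi\cdot\xi\ge K|\xi|_v^2$.
\end{lem}

\begin{proof}
Let $|\xi|=1$, and note that $a(z)\xi\cdot\xi=|z|^\gamma|z\times\xi|^2$. By \eqref{phys} a fixed ball $B_{R_0}$ carries mass at least $M_0/2$, and $\int f\log_+f$ is bounded. Hence there is $\eps_0>0$ such that the intersection of $B_{R_0}$ with any cylinder of radius $\eps_0$ carries mass at most $M_0/4$. So $|(v-w)\times\xi|\ge\eps_0$ for $w$ in a subset of $B_{R_0}$ of mass at least $M_0/4$. On this subset we also have $|(v-w)\times\xi|\ge|v\times\xi|-R_0$ and $|v-w|^\gamma\ge c\jv^\gamma$. Integrating over it gives the claim.
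\end{proof}

We shall use the following energy inequality repeatedly. Let $u$ be smooth in $v$ with $\p_tu=\nabla\cdot(\bar a\nabla u+G)$, and let $\eta(t,v)$ be Lipschitz and compactly supported in $v$. Then
\begin{equation}\label{energy}
\begin{split}
\frac d{dt}\int\eta^2u^2+\int\eta^2\,\bar a\nabla u\cdot\nabla u
\le{}&\int\big(\p_t(\eta^2)+10\,\bar a\nabla\eta\cdot\nabla\eta\big)u^2\\
&+4\int\eta^2\,\bar a^{-1}G\cdot G.
\end{split}
\end{equation}
To see this, multiply by $2\eta^2u$, integrate by parts, and apply
\[
-2(U_1+U_3)\cdot(U_1+2U_2)\le-|U_1|^2+10|U_2|^2+4|U_3|^2
\]
to $U_1=\eta\bar a^{1/2}\nabla u$, $U_2=u\bar a^{1/2}\nabla\eta$ and $U_3=\eta\bar a^{-1/2}G$. By Leibniz's formula, $u=\p^\alpha f$ satisfies an equation of this type with $G$ equal to
\begin{equation}\label{G}
G_\alpha=\sum_{0\ne\beta\le\alpha}\binom\alpha\beta\p^\beta\bar a\,\nabla\p^{\alpha-\beta}f-\sum_{\beta\le\alpha}\binom\alpha\beta\p^\beta\bar b\,\p^{\alpha-\beta}f.
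\end{equation}

\begin{lem}\label{smooth}
If $f$ is a locally bounded solution in $\cO$, then every $\p^\alpha f$ is locally Lipschitz in $\cO$.
\end{lem}

\begin{proof}
All spaces in this proof are local in $\cO$. Near a given point write $f=\chi f+(1-\chi)f$, where the cut-off $\chi(v)$ equals one near that point. By \eqref{phys}, the second piece contributes to $\bar a$ a term whose $v$-derivatives are all bounded. Since $a\in L^2_{\rm loc}$ and $\nabla a\in L^1_{\rm loc}$, it follows that $\bar a$, $\nabla\bar a$ and $\bar b$ are bounded. For the same reason, if $f\in L^2_tH^m_v$, then
\begin{equation}\label{coef}
\p^\beta\bar a\in L^2_tL^\infty_v\ \text{ for }|\beta|\le m,\qquad\p^\beta\bar a\in L^2_{t,v}\ \text{ for }|\beta|=m+1.
\end{equation}

Suppose that $u,G\in L^2_{t,v}$ and that $\p_tu=\nabla\cdot(\bar a\nabla u+G)$ in distributions. This makes sense because $\bar a$ is Lipschitz in $v$. By Friedrichs' commutator lemma, the mollifications of $u$ in $v$ satisfy the same equation with $G$ replaced by a family bounded in $L^2_{t,v}$. Lemma \ref{ell} and \eqref{energy}, with a cut-off in $(t,v)$, then give $u\in L^\infty_tL^2_v\cap L^2_tH^1_v$.

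This applies to $u=f$ and $G=-\bar bf$. Assume now that $f\in L^\infty_tH^{m-1}_v\cap L^2_tH^m_v$ with $m\ge1$, and let $|\alpha|=m$. We check that $G_\alpha\in L^2_{t,v}$. The terms of \eqref{G} with coefficient $\nabla\bar a$ or $\bar b$ are in $L^\infty\cdot L^2_{t,v}$. The term $\p^\alpha\bar b\,f$ is in $L^2_{t,v}\cdot L^\infty$, and all the others are in $L^2_tL^\infty_v\cdot L^\infty_tL^2_v$, by \eqref{coef}. Hence $f\in L^\infty_tH^m_v\cap L^2_tH^{m+1}_v$. By induction and Sobolev's inequality, all $v$-derivatives of $f$ and $\bar a$ are bounded. The equation then bounds $\p_t\p^\alpha f$.
\end{proof}

The next lemma is the heart of the proof of Theorem \ref{thmv}. For $L\ge1$ we set
\[
\omega(v)=(1-|v|/L)_+.
\]

\begin{lem}\label{crucial}
There is $C_0=C_0(\gamma)$, and for each $0<\eps\le1$ there is $\Lambda=\Lambda(\gamma,\eps)\ge1$, with the following property. Let $L\ge1$, and let $g\ge0$ be smooth on $\overline{B_L}$, with $\jv^2g\in L^1(\R^3)$ and
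\[
\int_{\R^3}|v-w|^{\gamma+1}g(w)\,dw\le\Theta\qquad\text{for }v\in B_L.
\]
Then for $|\beta|=j\ge1$ and $p\in\{j-1,j\}$,
\[
\begin{split}
\norm{\omega^p\p^\beta(a*g)}_{L^\infty(B_L)}\le{}&C_0\sqrt\eps\,\norm{\omega^p\p^\beta g}_{L^2(B_L)}+\Lambda^jj!\,\Theta\\
&+\sum_{k=1}^{j-1}\Lambda^k\frac{j!}{(j-k)!}\norm{\omega^{p-k}\p^{\beta-k}g}_{L^2(B_L)}.
\end{split}
\]
\end{lem}

We postpone the proof to Section \ref{sec3} and deduce an estimate at unit scale.

\begin{prop}\label{local}
Let $L,\Theta\ge1$, and let $f$ be a locally bounded solution in a neighborhood of $[0,1]\times\overline{B_{2L}}$. Suppose that, almost everywhere in $(0,1)\times B_{2L}$,
\begin{equation}\label{hyp}
\Theta^{-1}I\le\bar a\le\Theta L^2I,\qquad\int|v-w|^{\gamma+1}f(t,w)\,dw\le\Theta,
\end{equation}
and that $\cN:=\sup_{0\le t\le1}\norm{f(t)}_{L^2(B_{2L})}\le\Theta$. Then
\[
|\p^\alpha f(1,0)|\le A^{|\alpha|+1}|\alpha|!\,\cN\qquad\text{for all }\alpha,
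\]
where $A$ depends only on $\gamma$ and $\Theta$.
\end{prop}

\begin{rmk}
The constant $A$ does not depend on $L$. This matters because the ratio of the eigenvalues of $\bar a$ grows like $\jv^2$.
\end{rmk}

\begin{proof}[Proof of Proposition \ref{local}]
The constants $C_1,C_2$ below depend only on $\gamma$ and $\Theta$. Put $\rho=t\,\omega(v)$ and
\[
X_m=\max_{|\alpha|=m}\sup_{0\le t\le1}\norm{\rho^m\p^\alpha f}_{L^2(B_L)},\qquad
Y_{m+1}=\max_{|\alpha|=m+1}\norm{\rho^m\p^\alpha f}_{L^2((0,1)\times B_L)}.
\]
Let $z_m=(X_m+Y_{m+1})/m!$. These numbers are finite by Lemma \ref{smooth}. For $j\ge1$ put also
\[
P_j=\max_{|\beta|=j}\norm{\rho^j\p^\beta\bar a}_{L^\infty((0,1)\times B_L)},\qquad
P_j'=\max_{|\beta|=j+1}\norm{\rho^j\p^\beta\bar a}_{L^2(0,1;L^\infty(B_L))},
\]
and $p_j=(P_j+P_j')/j!$.

\smallskip
{\bf Step 1. The energy estimates.}
By \eqref{hyp}, $|\bar b|\le2\Theta$. Apply \eqref{energy} to $u=f$ with $\eta=\min\{1,(2-|v|/L)_+\}$. Since $L|\nabla\eta|\le1$, we get
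\begin{equation}\label{z0}
z_0\le C_1\cN\le C_1\Theta.
\end{equation}
For $|\alpha|=m\ge1$, apply \eqref{energy} to $u=\p^\alpha f$ with $\eta=\rho^m$. This weight vanishes at $t=0$ and outside $B_L$. In $B_L$ it satisfies
\[
\p_t(\eta^2)+10\,\bar a\nabla\eta\cdot\nabla\eta\le(2m+10\Theta m^2)\rho^{2m-2}.
\]
Consequently
\[
X_m+Y_{m+1}\le C\Big(mY_m+\max_{|\alpha|=m}\norm{\rho^mG_\alpha}_{L^2((0,1)\times B_L)}\Big).
\]
In the terms of \eqref{G} with $|\beta|=j\ge1$ we write $\rho^m=\rho^j\rho^{m-j}$. We also use $\bar b=\nabla\cdot\bar a$ and $\sum_{|\beta|=j}\binom\alpha\beta=\binom mj$. This gives
\[
\norm{\rho^mG_\alpha}_{L^2((0,1)\times B_L)}\le2\Theta Y_m+C\sum_{j=1}^m\binom mj\big(P_jY_{m-j+1}+P_j'X_{m-j}\big).
\]
Dividing by $m!$, we arrive at
\begin{equation}\label{rec1}
z_m\le C_2z_{m-1}+C_2\sum_{j=1}^mp_jz_{m-j},\qquad m\ge1.
\end{equation}

\smallskip
{\bf Step 2. The coefficients.}
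Apply Lemma \ref{crucial} to $g=f(t)$ and multiply by $t^p$. Since $t^p\le t^{p-k}$, the inequality holds with $\rho$ in place of $\omega$. We use it with $p=j$, first for $|\beta|=j$ and then for $|\beta|=j+1$, and obtain
\begin{align*}
\frac{P_j}{j!}&\le C_0\sqrt\eps\,z_j+\sum_{k=1}^{j-1}\Lambda^kz_{j-k}+\Lambda^j\Theta,\\
\frac{P_j'}{j!}&\le C_0\sqrt\eps\,z_j+\sum_{k=1}^{j}\Lambda^k\frac{j+1}{j+1-k}z_{j-k}+(j+1)\Lambda^{j+1}\Theta.
\end{align*}
Now $(j+1)/(j+1-k)\le k+1\le2^k$. With $\Lambda_1=4\Lambda^2$ we therefore have
\begin{equation}\label{rec2}
p_j\le2C_0\sqrt\eps\,z_j+\sum_{k=1}^j\Lambda_1^kz_{j-k}+\Lambda_1^j\Theta.
\end{equation}

\smallskip
{\bf Step 3. Summation.}
If $z_0=0$, then $f$ vanishes in $[0,1]\times B_L$ and there is nothing to prove. Otherwise fix $n$ and let $S(\theta)=\sum_{m=0}^nz_m\theta^m$. For $0\le\theta\le1/(2\Lambda_1)$, \eqref{rec1} and \eqref{rec2} yield
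\[
S\le z_0+C_2\big[\theta+2C_0\sqrt\eps\,S+2\theta\Lambda_1(S+\Theta)\big]S.
\]
Choose $\eps$ so that $6C_0C_1C_2\Theta\sqrt\eps\le1/4$; this fixes $\Lambda_1$. Then choose $\theta_0\in(0,1/(2\Lambda_1)]$ so that
\[
C_2\theta_0\big[1+2\Lambda_1(3C_1+1)\Theta\big]\le1/4.
\]
By \eqref{z0}, for $\theta\le\theta_0$ the inequality $S(\theta)\le3z_0$ implies $S\le z_0+S/2$, that is, $S(\theta)\le2z_0$. Since $S$ is continuous and $S(0)=z_0$, we conclude that $S(\theta_0)\le2z_0$. As $\theta_0$ does not depend on $n$,
\[
X_m\le2C_1\cN\theta_0^{-m}m!\qquad\text{for all }m.
\]
Finally, $\rho\ge1/2$ on $\{1\}\times B_{1/2}$, and the embedding $H^2(B_{1/2})\subset L^\infty(B_{1/2})$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmv}]
Given a point $(t,v)$ and $\tau,r>0$, the function
\[
F(s,x)=\tau r^{\gamma+3}f(t-\tau+\tau s,v+rx)
\]
is again a solution of \eqref{div}. At corresponding points we have
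\begin{equation}\label{scale}
a*F=\tau r^{-2}\bar a,\qquad|\cdot|^{\gamma+1}*F=\tau r^{-1}\,|\cdot|^{\gamma+1}*f.
\end{equation}

(i) Fix $\tau$ and $r$ so small that, for all $(t,v)\in\mathcal K$, the cylinder $[t-\tau,t]\times(v+\overline{B_{2r}})$ lies in one compact subset of $\cO$. On that subset $f$, $\bar a$ and $|\cdot|^{\gamma+1}*f$ are bounded, and $\bar a$ is uniformly elliptic by Lemma \ref{ell}. So Proposition \ref{local} applies to $F$ with $L=1$ and with $\Theta$ independent of $(t,v)\in\mathcal K$. This proves (i).

(ii) For $-2\le\sigma\le0$ we have
\begin{equation}\label{conv}
\int|v-w|^\sigma f(t,w)\,dw\le C\jv^\sigma.
\end{equation}
Indeed, use the mass where $|v-w|\ge\jv/2$, and the bound $f(t,w)\le C\jv^{-3}$ elsewhere. Now take
\[
L=\jv,\qquad\tau=t_*/2,\qquad r=\sqrt\tau\,L^{\gamma/2}.
\]
Since $\gamma\le-2$, we have $Lr\le1$, so $\langle w\rangle$ is comparable to $L$ for $w\in v+B_{2Lr}$. Moreover $\tau r^{-2}=L^{-\gamma}$ and $\tau r^{-1}L^{\gamma+1}=Lr\le1$. Lemma \ref{ell}, \eqref{scale} and \eqref{conv} then show that $F$ satisfies \eqref{hyp} with $\Theta$ independent of $(t,v)$. Also
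\[
\cN\le C\tau r^{\gamma+3}L^{\frac32-q}\le C.
\]
Proposition \ref{local} gives $r^{|\alpha|}|\p^\alpha f(t,v)|\le CA^{|\alpha|+1}|\alpha|!\,L^{\frac32-q}$, which is \eqref{radius}.
\end{proof}

We turn to the time variable. For the rest of this section, $-3\le\gamma\le-2$ and $\ell>7/2$. Let $\cH$ and $\cV$ be the Hilbert spaces with norms
\[
\norm g_\cH=\norm{\jv^\ell g}_{L^2},\qquad\norm h_\cV^2=\norm h_\cH^2+\int\jv^{2\ell}|\nabla h|_v^2\,dv.
\]
Since $|\xi|_v\le|\xi|$, truncation and mollification show that $C_0^\infty$ is dense in $\cV$. We identify $\cH$ with its dual, so that $\cV\subset\cH\subset\cV^*$.

\begin{lem}\label{bilinear}
There is $C=C(\gamma,\ell)$ such that for $g\in\cH$, $h\in\cV$ and $\xi,\xi'\in\R^3$,
\begin{gather}
|(a*g)(v)\xi\cdot\xi'|\le C\norm g_\cH|\xi|_v|\xi'|_v,\label{ba}\\
\norm{\jv^{\ell-\gamma/2}(b*g)h}_{L^2}\le C\norm g_\cH\norm h_\cH^{1/4}\norm h_\cV^{3/4}.\label{bb}
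\end{gather}
\end{lem}

The proof is in Section \ref{sec4}. Define $Q(g,h)\in\cV^*$ by
\[
\langle Q(g,h),\phi\rangle=-\int\big((a*g)\nabla h-(b*g)h\big)\cdot\nabla(\jv^{2\ell}\phi)\,dv.
\]
We have $|\nabla\jv^{2\ell}|_v\le C\jv^{2\ell}$ and $|\xi|\le\jv^{-\gamma/2}|\xi|_v$. So Lemma \ref{bilinear} gives
\begin{equation}\label{Q}
\norm{Q(g,h)}_{\cV^*}\le C\norm g_\cH\norm h_\cV.
\end{equation}
If $f$ satisfies \eqref{phys} and \eqref{weight}, then Lemmas \ref{ell} and \ref{bilinear} and Young's inequality also give
\begin{equation}\label{coer}
\begin{split}
\langle Q(f,h),h\rangle&\le-K\big(\norm h_\cV^2-\norm h_\cH^2\big)+CN\norm h_\cH^{1/4}\norm h_\cV^{7/4}\\
&\le-\frac K2\norm h_\cV^2+C\norm h_\cH^2.
\end{split}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmt}]
In Steps 1--3 the constants depend only on the quantities listed in the theorem.

\smallskip
{\bf Step 1. The solution lies in the energy space.}
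Let $\chi\in C_0^\infty$ equal one near the origin, and put $h_n=\chi(v/n)f$. Apply \eqref{energy} to $u=f$ with $\eta=\chi(v/n)\jv^\ell$. By \eqref{ba}, $\bar a\nabla\eta\cdot\nabla\eta\le C\jv^{2\ell}$. By Lemma \ref{ell} and \eqref{bb}, the last term of \eqref{energy} is at most $C\norm{h_n}_\cV^{3/2}$. By Lemma \ref{ell} again,
\[
\norm{h_n}_\cV^2\le C\int\eta^2\,\bar a\nabla f\cdot\nabla f+C.
\]
Hence $\frac d{dt}\norm{h_n}_\cH^2+c\norm{h_n}_\cV^2\le C$. Integrating and letting $n\to\infty$, we get
\begin{equation}\label{L2V}
\int_J\norm{f(t)}_\cV^2\,dt\le C
\end{equation}
for every compact interval $J\subset(0,T)$ of length at most one. By \eqref{Q} and density, $\p_tf=Q(f,f)$ in $L^2(J;\cV^*)$. In particular $f\in C(J;\cH)$.

\smallskip
{\bf Step 2. The linearized equation.}
Fix $t\in(0,T)$ and put $\tau=t_*/2$ and $\tilde f(s)=f(t-\tau+s)$. Let
\[
\cX=C([0,\tau];\cH)\cap L^2(0,\tau;\cV).
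\]
For $\vartheta\in[0,1]$ and $\Psi\in L^2(0,\tau;\cV^*)$, consider
\begin{equation}\label{lin}
\p_sh-Q(\tilde f,h)-\vartheta Q(h,\tilde f)=\Psi,\qquad h(0)=0.
\end{equation}
By \eqref{Q} and \eqref{coer}, a solution $h\in\cX$ has $\p_sh\in L^2(0,\tau;\cV^*)$ and satisfies
\begin{equation}\label{gron}
\frac d{ds}\norm h_\cH^2+c\norm h_\cV^2\le C\big(1+\norm{\tilde f}_\cV^2\big)\norm h_\cH^2+C\norm\Psi_{\cV^*}^2.
\end{equation}
Gronwall's lemma and \eqref{L2V} give, uniformly in $\vartheta$,
\[
\norm h_\cX+\norm{\p_sh}_{L^2(0,\tau;\cV^*)}\le C\norm\Psi_{L^2(0,\tau;\cV^*)}.
\]
For $\vartheta=0$ the forms $\langle Q(\tilde f(s),\cdot),\cdot\rangle$ are measurable in $s$, uniformly bounded on $\cV$, and satisfy \eqref{coer}. So \eqref{lin} is uniquely solvable by Lions' theorem \cite[Chapter 3]{LM}. By the method of continuity the same holds for $\vartheta=1$. We denote the solution operator for $\vartheta=1$ by $\mathcal S$.

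\smallskip
{\bf Step 3. Complex dilation of time.}
Extend $Q$ and $\mathcal S$ to the complexified spaces. There is $C_3\ge1$ such that
\[
\norm{\tilde f}_\cX\le C_3,\qquad\norm{\mathcal SQ(g,h)}_\cX\le C_3\norm g_\cX\norm h_\cX.
\]
Put $r_0=1/(8C_3)$ and $\zeta_0=r_0/(8C_3^3)$. For complex $|\zeta|\le\zeta_0$, the map
\begin{equation}\label{fix}
h\mapsto\mathcal S\big[Q(h,h)+\zeta Q(\tilde f+h,\tilde f+h)\big]
\end{equation}
sends the ball $\norm h_\cX\le r_0$ into itself and has Lipschitz constant at most $1/2$ there. Its iterates starting from $0$ are polynomials in $\zeta$ and converge uniformly. So the fixed point $h_\zeta$ is holomorphic in $|\zeta|<\zeta_0$.

For real $\zeta$ near $0$, the function $g(s)=\tilde f((1+\zeta)s)$ is defined on $[0,\tau]$ and solves
\[
\p_sg=(1+\zeta)Q(g,g),\qquad g(0)=\tilde f(0).
\]
Thus $g-\tilde f$ is a fixed point of \eqref{fix}. It tends to $0$ in $\cX$ as $\zeta\to0$, because $\tilde f$ is continuous in $\cH$ and dilations are continuous in $L^2$. Hence $g-\tilde f=h_\zeta$ for small real $\zeta$. At $s=\tau$ this reads
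\[
f(t+\zeta\tau)=f(t)+h_\zeta(\tau).
\]
So $f$ is an analytic function of time with values in $\cH$. Cauchy's inequalities give $\tau^j\norm{\p_t^jf(t)}_\cH\le r_0\zeta_0^{-j}j!$ for $j\ge1$, which proves \eqref{time}.

\smallskip
{\bf Step 4. Joint analyticity.}
This step is classical, cf.\ \cite{Br}. Write $x=(t,v)\in\R^4$ and take a small ball $x_0+B_{2d}$. By \eqref{time} and Theorem \ref{thmv}(i), we have $\norm{\p_{x_i}^jf}_{L^2}\le C^{j+1}j!$ on this ball for each of the four coordinates. Let $\psi=\psi_m((x-x_0)/d)$, with $\psi_m$ from Lemma \ref{cutoff} below. Leibniz's formula gives $\norm{\p_{x_i}^m(\psi f)}_{L^2}\le(Cm)^m$ for $m\ge1$. For $|\mu|=m$ we have $|\xi^\mu|\le\max_i|\xi_i|^m$, so Plancherel's theorem yields
\[
\norm{\p_x^\mu f}_{L^2(x_0+B_d)}\le4(Cm)^m.
\]
By Sobolev's inequality, $f$ is analytic near $x_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{unique}]
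We may take the same $\ell$ for $f$ and $g$. The analytic function $f(t_1)-g(t_1)$ vanishes on a set of positive measure, hence identically. The difference $h=f-g$ solves $\p_th=Q(f,h)+Q(h,g)$. It therefore satisfies \eqref{gron} with $\Psi=0$ and with $g$ in place of $\tilde f$. So $h=0$ for $t\ge t_1$, and then for all $t\in(0,T)$ by analyticity. For the last assertion take $g$ to be a Maxwellian.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Let $\Phi=\jv^{1+|\gamma|/2}$, and for large $R$ put $\varphi_R=\chi(|v|/R)e^{i\Phi}$, where $\chi\in C_0^\infty(1,2)$ is nonnegative and not zero. This function is radial. Its first and second radial derivatives are $O(R^{|\gamma|/2})$ and $O(R^{|\gamma|})$. Since $q>5$, \eqref{weight} holds for some $\ell>7/2$. By \eqref{ba} and \eqref{conv}, on the support of $\varphi_R$ we have
\[
\bar a\frac v{|v|}\cdot\frac v{|v|}\le CR^\gamma,\qquad|\bar a|\le CR^{\gamma+2},\qquad|\bar b|\le CR^{\gamma+1}.
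\]
Hence $|\bar a:\nabla^2\varphi_R|+2|\bar b\cdot\nabla\varphi_R|\le C(1+R^{1+\gamma/2})\le C$, and \eqref{div} gives
\begin{equation}\label{osc1}
\Big|\int(f(t)-f_0)\varphi_R\,dv\Big|\le CtR^{3-q}.
\end{equation}
On the other hand, for any smooth $u$, integrating by parts $m$ times in $|v|$ gives
\begin{equation}\label{osc2}
\Big|\int u\varphi_R\,dv\Big|\le C_mR^{3-m|\gamma|/2}\max_{|\alpha|\le m}\sup_{R\le|v|\le2R}|\p^\alpha u|.
\end{equation}
The same holds with $2\Phi$ in place of $\Phi$. Now
\[
f_0\varphi_R=\chi(|v|/R)\jv^{-q}\big(\tfrac12+2e^{i\Phi}+\tfrac12e^{2i\Phi}\big),
\]
and by \eqref{osc2} the two oscillating terms have integrals $o(R^{3-q})$. With \eqref{osc1}, we find $c,t_1>0$ such that $|\int f(t)\varphi_R|\ge cR^{3-q}$ for $t<t_1$ and all large $R$. If all the functions in the statement were bounded, \eqref{osc2} would give
\[
cR^{-q}\le C_mR^{\nu-m(|\gamma|/2-\kappa)}
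\]
for every $m$ and all large $R$. This is false for large $m$.
\end{proof}

\section{Proof of Lemma \ref{crucial}}\label{sec3}

We use the cut-off functions of \cite[Lemma 3.3]{CLX}, which go back to Ehrenpreis; see \cite[Theorem 1.4.2]{Ho}.

\begin{lem}\label{cutoff}
In each dimension there is a constant $C_*$ with the following property. For every integer $n\ge1$ there is $\psi_n\in C_0^\infty$, supported in $\overline{B_2}$, with $0\le\psi_n\le1$, $\psi_n=1$ on $B_1$, and $|\p^\mu\psi_n|\le(C_*n)^{|\mu|}$ for $|\mu|\le n$.
\end{lem}

In this section $C$ depends only on $\gamma$. The kernel $a$ is homogeneous of degree $\gamma+2$ and analytic away from the origin, so
\begin{equation}\label{ka}
|\p^\mu a(z)|\le C^{|\mu|+1}|\mu|!\,|z|^{\gamma+2-|\mu|}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{crucial}]
Fix $v\in B_L$ and put
\[
\delta=\frac{\eps\,\omega(v)}{4j}.
\]
Let $n\ge0$ be the least integer with $2^{n+1}\ge j$. Then $2^n\le j$, and $2^n\le j-1$ if $n\ge1$. For $0\le i\le n$ let $\chi_i(z)=\psi_{2^{i+1}}(z/(2^i\delta))$, so that
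\begin{equation}\label{chi}
|\p^\mu\chi_i|\le(2C_*/\delta)^{|\mu|}\qquad\text{for }|\mu|\le2^{i+1}.
\end{equation}
We decompose $a=a_0+\sum_{i=1}^na_i+a_\infty$, where
\[
a_0=\chi_0a,\qquad a_i=(\chi_i-\chi_{i-1})a,\qquad a_\infty=(1-\chi_n)a.
\]
This decomposition stays fixed while we differentiate $a*g$ at $v$.

Let $1\le k\le j$ and $|z|\le2k\delta$. Then $|z|\le1/2$. Since $\omega$ is $1$-Lipschitz,
\[
\omega(v-z)\ge\omega(v)\Big(1-\frac k{2j}\Big)>0.
\]
Thus $v-z\in B_L$. As $(1-x)^{-1}\le e^{2x}$ on $[0,1/2]$, we also get
\begin{equation}\label{slow}
\omega(v)^l\le e^k\,\omega(v-z)^l\qquad\text{for }|z|\le2k\delta,\quad0\le l\le j.
\end{equation}

\smallskip
{\bf Step 1. The inner piece.}
Here all the derivatives fall on $g$. The kernel $a_0$ is supported in $|z|\le2\delta$. Since $\gamma+7/2\ge1/2$,
\[
\norm{a_0}_{L^2}\le C\delta^{\gamma+7/2}\le C\sqrt\eps.
\]
The Cauchy--Schwarz inequality and \eqref{slow} with $k=1$ give
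\[
\omega(v)^p|(a_0*\p^\beta g)(v)|\le C_0\sqrt\eps\,\norm{\omega^p\p^\beta g}_{L^2(B_L)}.
\]

\smallskip
{\bf Step 2. The intermediate pieces.}
Let $1\le i\le n$ and $k=2^i$, so that $k\le j-1\le p$. The kernel $a_i$ is supported in $k\delta/2\le|z|\le2k\delta$. On this set, \eqref{ka} gives
\[
|\p^\mu a(z)|\le C(2C/\delta)^{|\mu|}|z|^{\gamma+2}\qquad\text{for }|\mu|\le k.
\]
Both $\chi_i$ and $\chi_{i-1}$ satisfy \eqref{chi} up to order $k$. By Leibniz's formula,
\[
|\p^\mu a_i(z)|\le(C/\delta)^k|z|^{\gamma+2}\qquad\text{for }|\mu|=k.
\]
We put $k$ derivatives on $a_i$ and leave $\p^{\beta-k}$ on $g$. Using $|z|^{\gamma+2}\in L^2(B_1)$, the definition of $\delta$, and \eqref{slow} with $l=p-k$, we obtain
\[
\omega(v)^p|\p^\beta(a_i*g)(v)|\le\Big(\frac{Cj}\eps\Big)^k\norm{\omega^{p-k}\p^{\beta-k}g}_{L^2(B_L)}.
\]
Moreover $j^k\le e^kj!/(j-k)!$, because $\binom jk\ge(j/k)^k$ and $k!\ge(k/e)^k$. Different values of $i$ give different values of $k$. So these pieces are bounded by the sum in the lemma, provided $\Lambda\ge Ce/\eps$.

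\smallskip
{\bf Step 3. The outer piece.}
Here all the derivatives fall on the kernel. On the support of $a_\infty$ we have $|z|\ge2^n\delta\ge j\delta/2$. Hence \eqref{ka} gives
\[
|\p^\mu a(z)|\le C^{|\mu|+1}|\mu|\,(2/\delta)^{|\mu|-1}|z|^{\gamma+1}\qquad\text{for }1\le|\mu|\le j.
\]
The only term of Leibniz's formula in which $a$ is not differentiated is $-a\,\p^\beta\chi_n$. It is supported in $|z|\le2j\delta$, where $|a(z)|\le Cj\delta|z|^{\gamma+1}$. Since $j\le2^{n+1}$, \eqref{chi} applies to every term, and we find
\[
|\p^\beta a_\infty(z)|\le C^j\delta^{1-j}|z|^{\gamma+1}.
\]
As $p\ge j-1$ and $\omega\le1$, it follows that
\[
\omega(v)^p|(\p^\beta a_\infty*g)(v)|\le C^j(4j/\eps)^{j-1}\Theta\le\Lambda^jj!\,\Theta,
\]
provided $\Lambda\ge4Ce/\eps$. Adding the three contributions proves the lemma.
\end{proof}

\section{Proof of Lemma \ref{bilinear}}\label{sec4}

Since $\ell>7/2$, the Cauchy--Schwarz inequality gives $\int\langle w\rangle^2|g|\,dw\le C\norm g_\cH$. If $|v-w|\le\jv/2$, then $\langle w\rangle\ge\jv/2$. Therefore
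\begin{equation}\label{near}
\int_{|v-w|\le\jv/2}|v-w|^{\gamma+2}|g(w)|\,dw\le C\jv^{\gamma+\frac72-\ell}\norm g_\cH\le C\jv^\gamma\norm g_\cH.
\end{equation}

\smallskip
{\bf Step 1. The diffusion matrix.}
For $|v-w|\ge\jv/2$ we have
\[
a(v-w)\xi\cdot\xi=|v-w|^\gamma|(v-w)\times\xi|^2\le C\jv^\gamma\big(|v\times\xi|^2+|w|^2|\xi|^2\big).
\]
Together with \eqref{near}, this gives $(a*|g|)\xi\cdot\xi\le C\norm g_\cH|\xi|_v^2$. The matrix $a$ is symmetric and nonnegative, so \eqref{ba} follows by the Cauchy--Schwarz inequality.

\smallskip
{\bf Step 2. The drift.}
Recall that $|b(z)|=2|z|^{\gamma+1}$. The region $|v-w|\ge\jv/2$ contributes at most $C\jv^{\gamma+1}\norm g_\cH$ to $|b*g|$. By \eqref{near}, so does the region $1\le|v-w|\le\jv/2$. The region $|v-w|\le1$ contributes at most $C\jv^{-\ell}\Gamma(v)$, where
\[
\Gamma=\big(|\cdot|^{-2}\mathbf 1_{B_1}\big)*\big(\langle\cdot\rangle^\ell|g|\big).
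\]
Since $|\cdot|^{-2}\mathbf 1_{B_1}\in L^{4/3}$, Young's inequality gives $\norm\Gamma_{L^4}\le C\norm g_\cH$. Put $u=\jv^{-\gamma/2}h$. Because $1+\gamma/2\le0$, we obtain
\[
\norm{\jv^{\ell-\gamma/2}(b*g)h}_{L^2}\le C\norm g_\cH\big(\norm h_\cH+\norm u_{L^4}\big).
\]
As $\ell\ge|\gamma|$, we have $\norm u_{L^2}\le\norm h_\cH$ and $\norm{\nabla u}_{L^2}\le C\norm h_\cV$. The Gagliardo--Nirenberg inequality $\norm u_{L^4}\le C\norm u_{L^2}^{1/4}\norm{\nabla u}_{L^2}^{3/4}$ now yields \eqref{bb}. \qed

\end{document}
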